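\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sr}{\mathsf r}
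\newcommand{\dee}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Classification of Gaussian Equilibria of the 3D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all homogeneous Gaussian random fields that are stationary
statistical solutions, in the sense of Hopf, of the three-dimensional
incompressible Euler equations. The spectral measure is arbitrary: discrete,
continuous or singular, of finite or infinite mass. Apart from an explicit list
of flows depending on two variables, the only solutions are random Beltrami
fields and white noise on a closed subgroup of frequencies. In every dimension,
we also show that a Gaussian solution with finite energy density is almost
surely a steady flow. It follows that, outside a null set of times, a weak
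solution of the Euler or Navier--Stokes equations can have homogeneous Gaussian
statistics only when its nonlinear term is a gradient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{The Euler equations and Hopf's equation}

We work on $\R^d$, $d\geqslant2$, with the incompressible Euler ($\nu=0$) and
Navier--Stokes ($\nu>0$) equations
\[
 \partial_tu+\operatorname{div}(u\otimes u)+\nabla \mathrm p=\nu\Delta u,
 \qquad \operatorname{div}u=0 .
\]
Let $\cV$ be the space of real divergence-free vector fields $f$ whose Fourier
transform $\hat f(k)=\int f(x)e^{-ik\cdot x}\dee x$ belongs to
$C_c^\infty(\R^d\setminus\{0\})$. Set
\[
 \br{u,f}=\int u\cdot f\,\dee x,\qquad
 B(v,w,f)=\int \big((v\cdot\nabla) f\big)\cdot w\,\dee x .
\]
A weak solution satisfies
\begin{equation}\label{eq.weak}
 \br{u(t),f}=\br{u(0),f}+\int_0^t\big(B(u,u,f)+\nu\br{u,\Delta f}\big)\,\dee t',
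 \qquad f\in\cV .
\end{equation}
When $u$ is random, its characteristic functional therefore obeys Hopf's equation
\cite{Hopf}
\begin{equation}\label{eq.hopf}\tag{H}
 \partial_t\,\EE\big[e^{i\br{u,f}}\big]
 =i\,\EE\Big[\big(B(u,u,f)+\nu\br{u,\Delta f}\big)e^{i\br{u,f}}\Big].
\end{equation}

Few solutions of \eqref{eq.hopf} are known in closed form. The classical one
goes back to Hopf and Lee in 1952 \cite{Hopf,Lee}: for $\nu=0$, the Gaussian
field which gives the same energy to every Fourier mode is a stationary solution.
This raises the problem of finding all Gaussian solutions. It is generally
accepted that a turbulent flow is not among them, although the lack of a proof
has been pointed out \cite{LQZ}. On $\mathbb T^2$, and for H\"older continuous
vorticities, the invariant Gaussian measures with independent modes were recently
classified by Liu \cite{Liu}, who raises the three-dimensional classification as
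a further problem.

We solve the three-dimensional problem for all homogeneous fields, on the torus
and on the whole space, with no assumption on the regularity or on the spectrum.
Section~\ref{sec.lit} gives a comparison with earlier work.

\subsection{Homogeneous Gaussian fields and equilibria}

The fields that we consider have the form
\[
 u(x)=\int_{\R^d\setminus\{0\}}e^{ik\cdot x}\,\hat u(\dee k).
\]

\begin{assumption}\label{ass}
The random measure $\hat u$ is centered and Gaussian. For relatively compact Borel
sets $Z,Z'\subset\R^d\setminus\{0\}$ it satisfies
\[
 \hat u(-Z)=\overline{\hat u(Z)},\qquad
 \EE\big[\hat u(Z)\hat u(Z')^*\big]=\int_{Z\cap Z'}C(k)\,m(\dee k),
\]
where
\begin{enumerate}
\item $m$ is an even Radon measure on $\R^d\setminus\{0\}$;
\item $C(k)$ is a Borel family of nonnegative Hermitian matrices of trace one, with
$C(k)k=0$ and $C(-k)=\overline{C(k)}$.
\end{enumerate}
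\end{assumption}

We call $m$ the spectral measure of $u$. Its total mass is $\EE|u(x)|^2$. If this
is infinite, $u$ is a generalized field, defined through the variables
$\br{u,f}$, $f\in\cV$. The measures $m$ carried by $\Z^d$ correspond to Gaussian
series on $\mathbb T^d$ with independent Fourier coefficients. Let $u_N$ be the
part of $u$ with frequencies $1/N\leqslant|k|\leqslant N$.

\begin{definition}\label{def.eq}
A field satisfying Assumption~\ref{ass} is an \emph{equilibrium} if
\[
 \lim_{N\to\infty}\EE\big[B(u_N,u_N,f)\,e^{i\br{u,f}}\big]=0
 \quad\text{for all }f\in\cV .
\]
\end{definition}

When $m$ is finite the cutoff can be removed, and this is the stationary form of
\eqref{eq.hopf} with $\nu=0$. When $m$ is infinite, it is the sense in which
white noise solves Hopf's equation.

\begin{remark}
A general homogeneous Gaussian field of finite variance has the form $U+u$, where
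$U$ is a constant Gaussian vector independent of $u$. It adds
$\br{u,(U\cdot\nabla) f}$ to the nonlinear term. This contributes nothing to the
expectation above, because derivatives are skew-adjoint and commute with the
covariance of $u$. Nothing is lost by taking $U=0$.
\end{remark}

\subsection{Main results}

Unless they are called affine, lines and planes pass through the origin. Circles
are centered at the origin. We write $P_k$ for the orthogonal projection onto the
hyperplane normal to $k$, and $h_G$ for a Haar measure of a closed subgroup $G$,
with arbitrary normalization. A measure on $V\setminus\{0\}$, where $V$ is a
vector space containing $G$, is \emph{$G$-periodic} if it is the restriction of
a $G$-invariant Radon measure on $V$. The zero measure is allowed.

If $d=3$ and $m$ is carried by a plane $\Pi$ with unit normal $n$, then
\begin{equation}\label{eq.2d3c}
 u=n\times\nabla\psi+\theta\, n,
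\end{equation}
where the scalar fields $\psi$ and $\theta$ are constant in the direction $n$.

\begin{theorem}[Classification]\label{thm.main}
Let $d=3$ and let $u\neq0$ satisfy Assumption~\ref{ass}. Then $u$ is an
equilibrium if and only if one of the following holds.
\begin{enumerate}[(i)]
\item The field is Beltrami: $\operatorname{curl}u=\lambda u$ for a deterministic
$\lambda\neq0$.
\item The field is a white noise: $C(k)=\frac12P_k$ and $m=h_G$ on
$\R^3\setminus\{0\}$, for a closed subgroup $G$ spanning $\R^3$.
\item The measure $m$ is carried by a plane $\Pi$. Let $\sa$ be the spectral
measure of $\nabla\psi$ in \eqref{eq.2d3c}, and let $G$ be the closed subgroup
generated by $\supp\sa$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\psi=0$.
\item $\sa$ is carried by a line $L$, and the restriction of the spectral measure
of $\theta$ to $\Pi\setminus L$ is $G$-invariant.
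\item $\theta=-c\Delta\psi+\theta'$, where $c\in\R$ and $\theta'$ is independent
of $\psi$, with $G$-periodic spectral measure. In addition, either $\sa$ is
carried by a circle, or $G$ spans $\Pi$ and
\[
 \sa(\dee k)=\frac{h_G(\dee k)}{\alpha+\beta|k|^2},
\]
with real constants such that $\alpha+\beta|k|^2>0$ on $G\setminus\{0\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the only truly three-dimensional equilibria are Beltrami fields and white
noises. In particular, the only isotropic energy spectra that can occur are the
equipartition spectrum $|k|^2$ and a single shell of maximal helicity.

Our second result treats finite energy in any dimension.

\begin{theorem}[Finite energy]\label{thm.finite}
Let $d\geqslant2$ and let $u$ satisfy Assumption~\ref{ass} with $m$ finite. Then
$u$ is an equilibrium if and only if it is almost surely a steady weak solution of
the Euler equations. For $d=3$, this happens exactly in the following cases, where
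$\lambda,c$ and the unit vector $n$ are deterministic:
\begin{enumerate}[(i)]
\item $\operatorname{curl}u=\lambda u$;
\item $u=\theta\,n$ with $n\cdot\nabla\theta=0$;
\item $u=v(n\cdot x)$ with $n\cdot v=0$;
\item $u=n\times\nabla\psi+c\,\psi\,n$ with $n\cdot\nabla\psi=0$ and
$-\Delta\psi=\lambda\psi$.
\end{enumerate}
\end{theorem}

This has a consequence for time-dependent solutions which requires no uniqueness,
no regularity and no energy inequality.

\begin{corollary}[Non-Gaussianity]\label{cor.weak}
Let $d\geqslant2$ and $\nu\geqslant0$. Let $u$ be a jointly measurable
divergence-free random field on $[0,t_0]\times\R^d$, with
$\sup_{t,x}\EE|u(t,x)|^2<\infty$, that almost surely satisfies \eqref{eq.weak}.
Then for all $t$ outside a set of Lebesgue measure zero, the following holds: if
$u(t)$ satisfies Assumption~\ref{ass}, it is almost surely a steady Euler flow.
If $u(t)$ satisfies Assumption~\ref{ass} for every $t$, then
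$u(t)=e^{\nu t\Delta}u(0)$ almost surely.
\end{corollary}

In particular, a centered translation-invariant Gaussian measure on mean-zero
fields in $L^2(\mathbb T^3)$ can be invariant under a flow of weak Euler solutions
only if it is listed in Theorem~\ref{thm.finite}.

Finally, add a homogeneous Gaussian force which is white in time. Let its spatial
covariance $Q$ be the Fourier multiplier given by a matrix measure $Q(\dee k)$ as
in Assumption~\ref{ass}. The right-hand side of \eqref{eq.hopf} acquires the
term $-\frac12\br{Qf,f}\EE[e^{i\br{u,f}}]$. We interpret the nonlinear term as in
Definition~\ref{def.eq}.

\begin{corollary}[Random forcing]\label{cor.forced}
Let $\nu>0$. A field satisfying Assumption~\ref{ass} is a stationary solution of
the forced Hopf equation if and only if it is an equilibrium and
$Q=2\nu|k|^2C\,m$. Hence, if $d=3$ and $Q$ is not carried by a plane, such a
solution exists only when the force is a Beltrami field or the thermal noise
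$Q=|k|^2P_k\,h_G$.
\end{corollary}

\begin{remark}
For infinite $m$ the results concern Hopf's equation, that is, infinitesimal
invariance. We make no claim about the existence of a flow preserving these
measures. We also do not treat Gaussian measures which are not homogeneous.
\end{remark}

\subsection{Related literature}\label{sec.lit}

\subsubsection{Absolute equilibria}
The equipartition solution was studied in \cite{Hopf,Lee,HopfTitt}. Kraichnan
introduced the energy--enstrophy ensembles in two dimensions \cite{Kr67} and the
energy--helicity ensembles of the truncated three-dimensional equations
\cite{Kr73}. Two-dimensional Euler solutions with white noise vorticity are
constructed in \cite{AC,Flandoli}. For truncated equilibria of flows of the form
\eqref{eq.2d3c} see \cite{Zhu}, and for Gaussian Beltrami fields see \cite{EPR}.
So the main examples in Theorem~\ref{thm.main} are known, and the point of the
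theorem is that the list is complete. Within second-order closures with an
ultraviolet cutoff, absolute equilibria are singled out by an $H$-theorem
\cite{CFS}.

\subsubsection{Invariance of Gaussian measures}
The use of Wick's formula to compute the initial evolution of a Gaussian ensemble
goes back at least to Proudman and Reid \cite{PR}. Bedrossian and Latocca
\cite{BL} used such a computation to turn invariance on $\mathbb T^2$ into an
algebraic condition on the covariance, and classified the invariant measures with
finitely many modes. We use this technique too, with the full characteristic
functional in place of Sobolev norms.

The closest result to ours is that of Liu \cite{Liu}. For vorticities in
$H^\sigma(\mathbb T^2)$, $\sigma>0$, with independent Gaussian modes, invariance
holds exactly when the spectrum lies on a line or a circle. Liu's proof shows that
the spectrum is closed under interactions and that the inverse variances obey an
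affine law along triads. Both ideas are used in Section~\ref{sec.planar}, where
we extend the planar classification to all spectral measures. Related results on
singularity of transported Gaussian measures appear in \cite{dSL,NT}.

Euler flows with finitely many modes were classified in \cite{EHS} for $d=2$, and
by Kishimoto and Yoneda \cite{KY} for $d=3$. The list in Theorem~\ref{thm.finite}
parallels that of \cite{KY}, and we use the same splitting of an interaction into
planar and normal parts. The arguments there start from extreme points of the
spectrum, which do not exist in our setting.

Two difficulties are absent from the lattice problem in the plane. First, a mode
has a covariance matrix, and the constraints on it depend on the plane of each
interaction. Second, for a singular spectral measure the three terms of the
triad identity may live on disjoint sets, so that inverse variances have no
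meaning.

\subsubsection{Non-Gaussianity of turbulence}
Li, Qian and Zhou \cite{LQZ} obtain a non-Gaussianity result under additional
statistical hypotheses on the flow. In the other direction, convex integration
produces stationary solutions of the Euler and Navier--Stokes equations with
almost Gaussian statistics \cite{HZZ}. Corollary~\ref{cor.weak} shows that
homogeneous statistics cannot be exactly Gaussian, except in the trivial cases.

\subsection{Plan of the paper}
Section~\ref{sec.prelim} contains the notation and some elementary lemmas. In
Section~\ref{sec.main} we deduce Theorem~\ref{thm.main} from four propositions,
which are proved in Sections~\ref{sec.triad}, \ref{sec.planar} and
\ref{sec.round}. Theorem~\ref{thm.finite} and the two corollaries are proved in
Section~\ref{sec.finite}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
The dot product on $\C^d$ is bilinear. Let $\cP$ be the set of pairs $(p,q)$ of
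linearly independent vectors. The words ``almost every pair'' refer to
$m\otimes m$ on $\cP$. A pair in $\cP$ is \emph{regular} if $|p|\neq|q|$. We set
\[
 T(p,q)=(p,q+p),\qquad \cO=\{(p,q)\in\cP:\ |p|<|q|<|q+p|\}.
\]
By convexity, $T\cO\subset\cO$. If $(p,q)\in\cP$ and $|p|<|q|$, then $(p,q)$ or
$(-p,q)$ belongs to $\cO$.

A \emph{triad} is a triple $(k_1,k_2,k_3)$ with $k_1+k_2+k_3=0$ and
$(k_1,k_2)\in\cP$. We write $\lambda_j=|k_j|^2$, and $\sum_{\rm cyc}$ for a sum over
the cyclic permutations of the indices. Any two of the $k_j$ are coordinates on
the set of triads, which therefore carries three measures
\[
 \mu_3=m(\dee k_1)m(\dee k_2),\qquad \mu_1=m(\dee k_2)m(\dee k_3),\qquad
 \mu_2=m(\dee k_3)m(\dee k_1).
\]
They need not be equivalent. We let $w_j$ be the density of $\mu_j$ with respect
to $\mu_1+\mu_2+\mu_3$, and ``almost every triad'' refers to this sum.

\subsection{The cubic identity}
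For $f\in\cV$ let
\[
 Sf(x)=\int e^{ik\cdot x}C(k)\hat f(k)\,m(\dee k),
\]
so that $\EE[\br{u,f}\br{u,g}]=\br{Sf,g}$.

\begin{lemma}\label{lem.wick}
For $f,g\in\cV$ and $N$ large enough,
\begin{equation}\label{eq.wick}
 \EE\big[B(u_N,u_N,f)\,e^{i\br{u,g}}\big]=-B(Sg,Sg,f)\,e^{-\frac12\br{Sg,g}} .
\end{equation}
Hence $u$ is an equilibrium if and only if
\begin{equation}\label{eq.cubic}
 B(Sf,Sf,f)=0\quad\text{for all }f\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
Centered jointly Gaussian real variables satisfy
\[
 \EE[XYe^{iZ}]=\big(\EE[XY]-\EE[XZ]\,\EE[YZ]\big)e^{-\frac12\EE[Z^2]}.
\]
Apply this to two components of $u_N(x)$ and to $Z=\br{u,g}$. The matrix
$\EE[u_N\otimes u_N]$ is constant, so its integral against $\nabla f$ vanishes.
Moreover $\EE[u_N(x)\br{u,g}]=Sg(x)$ for large $N$.
\end{proof}

\subsection{Polarization}
Let $\Pi$ be an oriented plane, let $k\in\Pi\setminus\{0\}$, and let $k^\perp$ be
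the image of $k$ under the rotation by $\pi/2$ in $\Pi$. Take a centered complex
random vector $z$ with $\EE[zz^*]=C(k)$. Since $z\cdot k=0$, linear regression of
the normal component of $z$ on the planar one gives
\[
 z=i\psi\,k^\perp+|k|^2\psi\,c+\theta',\qquad \EE[\bar\psi\,\theta']=0 .
\]
Here $\psi$ is a scalar, $c$ and $\theta'$ belong to $\Pi^\perp\otimes\C$, and $c$
is deterministic. We take $c=0$ if $\psi=0$. Set
\[
 a=|k|^2\,\EE|\psi|^2,\qquad M=\EE[\theta'\theta'^*],\qquad r=\operatorname{tr}M .
\]
These quantities depend on $k$ and on $\Pi$. The normalization of $C$ reads
\begin{equation}\label{eq.trace}
 a\big(1+|k|^2|c|^2\big)+r=1 .
\end{equation}
In particular $a=0$ implies $r=1$. Changing $k$ to $-k$ changes $(a,c,M)$ to
$(a,\bar c,\overline M)$. Reversing the orientation only changes the sign of $c$.
For a pair or a triad, symbols such as $a_p$, $r_q$, $c_j$ \emph{always refer to
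the plane that it spans}.

Suppose now that $d=3$. Choose the unit normal $n$ so that $k^\perp=n\times k$,
and identify $\Pi^\perp$ with $\R$ by means of $n$. Then $M=r$, and the scalar $c$
does not depend on the orientation. With $\kappa=k^\perp/|k|$ we have
\begin{equation}\label{eq.entries}
 \kappa\cdot C\kappa=a,\qquad n\cdot C\kappa=-i|k|\,c\,a .
\end{equation}
Thus $c$ is real if and only if $n$ is an eigenvector of the real symmetric matrix
$\re C(k)$. Also, $a=0$ if and only if $C(k)=n\otimes n$. For a given $k$, this
happens for at most one plane.

We say that $k$ is \emph{round} if $\re C(k)=\frac12P_k$. In that case
$C(k)y=\frac12\big(P_ky+i\chi\,|k|^{-1}k\times y\big)$ for some
$\chi=\chi(k)\in[-1,1]$, and for every plane
\begin{equation}\label{eq.round}
 a=\frac12,\qquad c=-\frac{\chi}{|k|},\qquad r=\frac{1-\chi^2}{2}.
\end{equation}
The identity $\operatorname{curl}u=\lambda u$ means that $m$-almost every $k$ is
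round, with $|k|=|\lambda|$ and $\chi=\operatorname{sgn}\lambda$. If $k$ is not
round, $\re C(k)$ has exactly two eigendirections orthogonal to $k$. They are
perpendicular, and their eigenvalues differ from $\frac12$ and add up to $1$.

\subsection{Two lemmas on subgroups}
The first lemma is a variant of the description of generating sets of modes due to
Hairer and Mattingly \cite{HM}.

\begin{lemma}\label{lem.group}
Let $\Sigma=-\Sigma\subset\R^2\setminus\{0\}$ contain a regular pair, and suppose
that $p+q\in\Sigma$ for every regular pair $(p,q)$ of elements of $\Sigma$. Then
$\Sigma\cup\{0\}$ is a group.
\end{lemma}

\begin{proof}
Choose $p,q\in\Sigma$ independent, with $|p|<|q|$ and $p\cdot q\geqslant0$. Adding
$p$ repeatedly to $q$, and then adding $q$ repeatedly, we find that
$jp+lq\in\Sigma$ for all $j,l\geqslant1$. So $\Sigma$ is not covered by finitely
many affine lines and a bounded set. Given $x,y\in\Sigma$ with $x+y\neq0$, we can
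therefore choose $s\in\Sigma$ such that the pairs
\[
 (s,x),\qquad (s+x,y),\qquad (s+x+y,-s)
\]
are all regular. Three applications of the hypothesis give $x+y\in\Sigma$.
\end{proof}

\begin{lemma}\label{lem.periodic}
Let $\sigma,\tau$ be Radon measures on $V\setminus\{0\}$, where $V$ is a Euclidean
space. Then $\sigma\otimes\tau$ is $T$-invariant on $\cP$ if and only if, for every
$p\in\supp\sigma$, the restriction of $\tau$ to $V\setminus\R p$ is invariant under
translation by $p$. If $\sigma$ is not carried by a line, this holds if and only if
$\tau$ is $G$-periodic, where $G$ is the closed subgroup generated by
$\supp\sigma$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c(V\setminus\{0\})$, the function
$p\mapsto\int(\varphi(q+p)-\varphi(q))\,\tau(\dee q)$ is continuous on the open set
of those $p\neq0$ for which $\R p$ misses $\supp\varphi$. Invariance of
$\sigma\otimes\tau$ means that all these functions vanish $\sigma$-almost
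everywhere, that is, on $\supp\sigma$. This proves the first statement.

In the second statement, periodicity clearly implies invariance. For the converse,
given nonzero $x,y$, write $x\sim y$ if the translation by $y-x$ carries $\tau$ near
$x$ to $\tau$ near $y$. This is an equivalence relation, and $x\sim x\pm p$ whenever
$p\in\supp\sigma$ and $x\notin\R p$.

Fix independent $p_1,p_2\in\supp\sigma$ and $x\neq0$, say $x\notin\R p_1$. Then
$x\sim x+jp_1$ for all $j\in\Z$, and $x+jp_1\notin\R p_2$ for all but at most one
$j$. Hence $x\sim x+jp_1+lp_2$ for all $(j,l)\in\Z^2$ outside an affine line. Let
$g$ be a finite sum of elements of $\pm\supp\sigma$. Adding these elements one at a
time, we get
\[
 x+jp_1+lp_2\sim x+g+jp_1+lp_2
\]
for all $(j,l)$ outside finitely many affine lines. Therefore $x\sim x+g$ whenever
both points are nonzero. The translates of $\tau$ by all such $g$ thus agree on
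overlaps, and define a Radon measure on $V$. It is invariant under all such $g$,
and by continuity under $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}

The starting point is that, in the variables $(a,c,M)$, the identity
\eqref{eq.cubic} splits into three simple relations.

\begin{prop}\label{prop.triad}
Let $d\geqslant2$. The field $u$ is an equilibrium if and only if almost every triad
satisfies the following relations, together with their cyclic permutations:
\begin{gather}
 \sum_{\rm cyc}w_3\,a_1a_2\,(\lambda_1-\lambda_2)=0,\label{eq.A}\tag{A}\\
 w_3\,a_1a_2\,\big[\lambda_1(c_1-\bar c_3)-\lambda_2(c_2-\bar c_3)\big]=0,
 \label{eq.B}\tag{B}\\
 a_1\big(w_3M_2-w_2\overline{M_3}\big)=0 .\label{eq.C}\tag{C}
\end{gather}
\end{prop}

These relations involve the unknown densities $w_j$. The next statement extracts
consequences which involve only $m\otimes m$.

\begin{prop}\label{prop.pair}
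Let $d\geqslant2$ and let $u$ be an equilibrium.
\begin{enumerate}[(i)]
\item The measure $a_pr_q\,m(\dee p)m(\dee q)$ on $\cP$ is $T$-invariant. For $d=3$
this property is equivalent to \eqref{eq.C}.
\item The measure $J=(|q|^2-|p|^2)\,a_pa_q\,m(\dee p)m(\dee q)$ on $\cO$ satisfies
$J(Z)\leqslant J(TZ)$ for all Borel sets $Z\subset\cO$.
\item For almost every pair with $a_pa_q>0$, the vectors $c_p$ and $c_q$ are real
and equal.
\end{enumerate}
\end{prop}

For $d=2$ we have $a=1$, the relations \eqref{eq.B} and \eqref{eq.C} are void, and
\eqref{eq.A} becomes
\begin{equation}\label{eq.planar}
 \sum_{\rm cyc}(\lambda_1-\lambda_2)\,m(\dee k_1)m(\dee k_2)=0 .
\end{equation}
In any dimension, \eqref{eq.A} restricted to the triads of a fixed plane $\Pi$ says
that the measure $a\,m|_\Pi$ solves \eqref{eq.planar}.

\begin{prop}\label{prop.planar}
An even Radon measure $m$ on $\R^2\setminus\{0\}$ solves \eqref{eq.planar} if and
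only if it is carried by a line, or by a circle, or
$m=(\alpha+\beta|k|^2)^{-1}h_G$. In the last case $G$ is a closed subgroup spanning
$\R^2$, we have $\alpha+\beta|k|^2>0$ on $G\setminus\{0\}$, and $m$ has infinite
mass.
\end{prop}

\begin{prop}\label{prop.round}
Let $d=3$ and let $u$ be an equilibrium such that $m$ is not carried by a plane.
Then $m$-almost every $k$ is round.
\end{prop}

We take these propositions for granted in this section.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We use the following observation twice. If a measure is not carried by a line and
$g(p)=g(q)$ for almost every pair, then $g$ is almost everywhere constant. Indeed,
by Fubini's theorem there is $(p,q)\in\cP$ such that $g(p)=g(q)$, and $g$ takes this
value almost everywhere off $\R p$ and almost everywhere off $\R q$.

\textit{Step 1: Necessity, non-planar case.} Let $u$ be an equilibrium whose spectral
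measure is not carried by a plane. By Proposition~\ref{prop.round} the formulas
\eqref{eq.round} apply, so $c$ depends on $k$ only. By
Proposition~\ref{prop.pair}(iii), it is almost everywhere equal to a constant.

If $c\neq0$, then $|\chi|\leqslant1$ forces $|k|\leqslant1/|c|$. The $T$-invariant
measure of Proposition~\ref{prop.pair}(i) then has bounded support. It vanishes,
because $T^j$ moves any compact subset of $\cP$ to infinity. Thus $r=0$ almost
everywhere, so $\chi=-\operatorname{sgn}c$ and $|k|=1/|c|$. This is case (i).

If $c=0$, then $C=\frac12P_k$ and $r=\frac12$, so $m\otimes m$ is $T$-invariant. By
Lemma~\ref{lem.periodic}, $m$ is periodic under the closed group generated by its
own support. It is therefore a Haar measure of this group, which is case (ii).

\textit{Step 2: Necessity, planar case.} Let $m$ be carried by $\Pi$, and compute
$a,c,r$ with respect to $\Pi$. Then $\sa=a\,m$. Set $\sr=r\,m$, so that
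$\sa\otimes\sr$ is $T$-invariant. If $\sa=0$ we are in case (a). If $\sa\neq0$ is
carried by a line $L$, then off $L$ the measure $\sr$ is the spectral measure of
$\theta$, and Lemma~\ref{lem.periodic} gives (b).

Otherwise, Proposition~\ref{prop.pair}(iii) shows that $c$ is a real constant
$\sa$-almost everywhere. The field $\theta'=\theta+c\Delta\psi$ is then uncorrelated
with $\psi$, hence independent of it. Its spectral measure is $\sr$, which is
$G$-periodic by Lemma~\ref{lem.periodic}. Proposition~\ref{prop.planar} applied to
$\sa$ gives (c).

\textit{Step 3: Sufficiency.} We check \eqref{eq.A}, \eqref{eq.B} and \eqref{eq.C}.
In case (i) we have $r=0$, and $\lambda_1=\lambda_2$, $c_1=c_2$ hold $\mu_3$-almost
everywhere. In case (ii) we have $\mu_1=\mu_2=\mu_3$, $a=r=\frac12$ and $c=0$. In
both cases the three relations follow at once.

In case (iii), \eqref{eq.C} follows from Lemma~\ref{lem.periodic} and \eqref{eq.A}
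from Proposition~\ref{prop.planar}. In (a) and (b) we have $w_3a_1a_2=0$, so
\eqref{eq.B} holds. In (c), almost every triad with $w_3a_1a_2>0$ has $c_1=c_2=c$.
It also has $\lambda_1=\lambda_2$ if $\sa$ is carried by a circle, and $c_3=c$ if
$\sa$ is equivalent to $h_G$. So \eqref{eq.B} holds again.
\end{proof}

\section{The triad computation}\label{sec.triad}

\begin{proof}[Proof of Proposition~\ref{prop.triad}]
By polarization and complexification, \eqref{eq.cubic} is equivalent to
\[
 \sum_{\rm cyc}\big(B(Sf_1,Sf_2,f_3)+B(Sf_2,Sf_1,f_3)\big)=0
 \quad\text{for all }f_1,f_2,f_3\in\cV\otimes\C .
\]
Write $C_j=C(k_j)$ and $y_j=\hat f_j(k_j)$. Then
\begin{equation}\label{eq.fourier}
 B(Sf_1,Sf_2,f_3)+B(Sf_2,Sf_1,f_3)=i\int\Gamma_3(C_1y_1,C_2y_2,y_3)\,\dee\mu_3,
\end{equation}
where
\[
 \Gamma_3(v_1,v_2,y_3)=(v_1\cdot k_3)(v_2\cdot y_3)+(v_2\cdot k_3)(v_1\cdot y_3).
\]
Collinear frequencies do not contribute, since $v_j\cdot k_j=0$. Take
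$\hat f_j(k)=\varphi_j(k)P_kb_j$, with constant vectors $b_j$ and
$\varphi_j\in C_c^\infty(\R^d\setminus\{0\})$. The products
$\varphi_1(k_1)\varphi_2(k_2)\varphi_3(k_3)$ determine Radon measures. Hence
\eqref{eq.cubic} holds if and only if, for almost every triad,
\begin{equation}\label{eq.pointwise}
 \sum_{\rm cyc}w_3\,\Gamma_3(C_1y_1,C_2y_2,y_3)=0
 \quad\text{for all }y_j\in\C^d\text{ with }y_j\cdot k_j=0 .
\end{equation}

Fix a triad, spanning the plane $\Pi$. The number $D=k_1^\perp\cdot k_2$ is nonzero
and is unchanged by cyclic permutations. Write
\[
 v_j=i\psi_jk_j^\perp+\theta_j,\qquad y_j=i\xi_jk_j^\perp+\eta_j,\qquad
 \theta_j,\eta_j\in\Pi^\perp\otimes\C .
\]
We have $v_1\cdot k_3=-iD\psi_1$ and $v_2\cdot k_3=iD\psi_2$. We also have
$v_j\cdot y_3=-\psi_j\xi_3\,k_j\cdot k_3+\theta_j\cdot\eta_3$ and
$(k_2-k_1)\cdot k_3=\lambda_1-\lambda_2$. Therefore, as in \cite[Section~2]{KY},
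\[
 \Gamma_3(v_1,v_2,y_3)=iD\big[(\lambda_1-\lambda_2)\psi_1\psi_2\,\xi_3
 +(\psi_2\theta_1-\psi_1\theta_2)\cdot\eta_3\big].
\]
Set $X_j=\xi_j+\bar c_j\cdot\eta_j$. The identity $Cy=\EE[z\,(\bar z\cdot y)]$ gives
\[
 C_jy_j=i\,a_jX_j\,k_j^\perp+\lambda_ja_jX_j\,c_j+M_j\eta_j .
\]
Substituting this, together with $\xi_3=X_3-\bar c_3\cdot\eta_3$, we obtain
\begin{equation}\label{eq.gamma}
\begin{split}
 \frac{1}{iD}\,\Gamma_3(C_1y_1,C_2y_2,y_3)
 ={}&a_1a_2(\lambda_1-\lambda_2)\,X_1X_2X_3\\
 &+a_1a_2\,X_1X_2\,\big[\lambda_1(c_1-\bar c_3)-\lambda_2(c_2-\bar c_3)\big]\cdot\eta_3\\
 &+a_2X_2\,(M_1\eta_1)\cdot\eta_3-a_1X_1\,(M_2\eta_2)\cdot\eta_3 .
\end{split}
\end{equation}
The variables $X_j$ and $\eta_j$ can be chosen freely. In \eqref{eq.pointwise}, the
terms of type $X_1X_2X_3$ give \eqref{eq.A}, and those of type $X_1X_2\eta_3$ give
\eqref{eq.B}. Since $M_3^{\mathsf T}=\overline{M_3}$, those of type
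$X_1\eta_2\eta_3$ give \eqref{eq.C}. All remaining terms are cyclic permutations of
these.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.pair}]
We use the coordinates $(p,q)=(k_1,k_2)$. Then $\mu_3=m\otimes m$. Since $m$ is even
and $-k_3=q+p$, we also have $\mu_2(Z)=(m\otimes m)(TZ)$.

(i) The trace of \eqref{eq.C} is $a_1r_2\,\mu_3=a_1r_3\,\mu_2$. As $r$ is even, this
is the stated invariance. For $d=3$ we have $M=r$, so no information is lost in
taking the trace.

(ii) On $\cO$ we have $\lambda_1<\lambda_2<\lambda_3$, and \eqref{eq.A} gives
\[
 (\lambda_3-\lambda_1)a_1a_3\,\mu_2
 =(\lambda_2-\lambda_1)a_1a_2\,\mu_3+(\lambda_3-\lambda_2)a_2a_3\,\mu_1
 \geqslant(\lambda_2-\lambda_1)a_1a_2\,\mu_3 .
\]
This is the stated inequality.

(iii) For almost every pair, the two triads $(p,q,-p-q)$ and $(p,-q,q-p)$ have
$w_3>0$ and satisfy \eqref{eq.A} and \eqref{eq.B}, with all cyclic permutations.
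Take such a pair with $a_pa_q>0$. If $|p|=|q|$, then \eqref{eq.B} gives $c_p=c_q$
for the first triad and $c_p=\bar c_q$ for the second, and we are done.

Suppose that $|p|\neq|q|$, and consider the first triad. One term of \eqref{eq.A} is
nonzero, so another one is nonzero too. By \eqref{eq.B}, the equation
\begin{equation}\label{eq.edge}
 \lambda_j(c_j-\bar c_l)=\lambda_{j'}(c_{j'}-\bar c_l),\qquad
 \{j,j',l\}=\{1,2,3\},
\end{equation}
then holds for $\{j,j'\}=\{1,2\}$ and for at least one of $\{1,3\}$ and $\{2,3\}$.
We argue for each component in a real orthonormal basis of $\Pi^\perp$, and write
$c_j=c_j'+ic_j''$.

The imaginary parts of our two equations give
\[
 \frac{c_2''+c_3''}{\lambda_1}=\frac{c_3''+c_1''}{\lambda_2}
 =\frac{c_1''+c_2''}{\lambda_3}.
\]
As $\lambda_3=\lambda_1+\lambda_2+2p\cdot q$, it follows that $(c_p'',c_q'')$ is a
multiple of
\[
 \big(|q|^2+p\cdot q,\ |p|^2+p\cdot q\big).
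\]
The same argument applies to the second triad. Since $c_{-q}''=-c_q''$, it shows that
$(c_p'',c_q'')$ is also a multiple of
\[
 \big(|q|^2-p\cdot q,\ -|p|^2+p\cdot q\big).
\]
The determinant of these two vectors is $2\big((p\cdot q)^2-|p|^2|q|^2\big)\neq0$.
Hence $c_p''=c_q''=0$.

For the real parts, we change the sign of $q$ if necessary so that
$p\cdot q\geqslant0$. Then $\lambda_3>\max(\lambda_1,\lambda_2)$. By symmetry we may
assume that \eqref{eq.edge} holds for $\{1,2\}$ and $\{1,3\}$:
\[
 \lambda_1(c_1'-c_3')=\lambda_2(c_2'-c_3'),\qquad
 \lambda_1(c_1'-c_2')=\lambda_3(c_3'-c_2').
\]
Subtracting gives $(\lambda_2+\lambda_3-\lambda_1)(c_2'-c_3')=0$. So $c_2'=c_3'$, and
then $c_1'=c_2'$.
\end{proof}

\section{The planar argument}\label{sec.planar}

\begin{proof}[Proof of Proposition~\ref{prop.planar}]
If $m$ is carried by a line or a circle, every term of \eqref{eq.planar} vanishes.
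For a closed subgroup $G$ with Haar measure $h$, the measure
$h(\dee k_1)h(\dee k_2)$ on triads is invariant under permutations. So the third
family solves \eqref{eq.planar}, because
$\sum_{\rm cyc}(\lambda_1-\lambda_2)(\alpha+\beta\lambda_3)=0$. Its mass is infinite
because $h(\{|k|\leqslant R\})$ is comparable to $R^2$ for large $R$.

Conversely, let $m$ be a solution which is not carried by a line or a circle. Its
support then contains a regular pair.

\textit{Step 1: The support is a group.} Let $(p,q)$ be a regular pair in $\supp m$.
If $p+q\notin\supp m$, then near the triad $(p,q,-p-q)$ two terms of
\eqref{eq.planar} vanish and the third does not. This is impossible. By
Lemma~\ref{lem.group}, $G=\supp m\cup\{0\}$ is a closed subgroup spanning $\R^2$. It
is isomorphic to $\Z^2$, $\Z\times\R$ or $\R^2$. Let $h$ be a Haar measure on it. We
note that removing a ball and finitely many affine lines from $G$ leaves a set of
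positive Haar measure.

\textit{Step 2: The measures $m$ and $h$ are equivalent outside a ball.} Let
$(p_0,q_0)\in\cO\cap G^2$. By Proposition~\ref{prop.pair}(ii) with $d=2$, there are
small open neighborhoods $V\ni p_0$ and $U\ni q_0$ and a constant $K$ such that, for
every nonnegative $\varphi\in C_c(U)$,
\[
 \int\varphi(q)\,m(\dee q)\leqslant K\int\varphi(q-p)\,m(\dee q)
\]
for $m$-almost every $p\in V$. By continuity this holds for every $p\in V\cap G$.
Therefore
\begin{equation}\label{eq.dom}
 m(Z)\leqslant K\,m(Z+p)\quad\text{for all Borel }Z\subset U\text{ and all }
 p\in V\cap G .
\end{equation}
If $Z\subset U\cap G$ and $h(Z)=0$, then
\[
 \int_Vm(Z+p)\,h(\dee p)=\int h\big(V\cap(q-Z)\big)\,m(\dee q)=0,
\]
and \eqref{eq.dom} gives $m(Z)=0$. Thus $m\ll h$ near $q_0$.

Next choose neighborhoods $V'\subset V$ of $p_0$, $W$ of $p_0+q_0$ and $U'$ of $q_0$
such that $W-V'\subset U$ and $W-U'\subset V'$. If $Z\subset W\cap G$ and $m(Z)=0$,
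then \eqref{eq.dom} gives $m(Z-p)=0$ for $p\in V'\cap G$. Hence
\[
 0=\int_{V'}m(Z-p)\,h(\dee p)=\int h\big(V'\cap(Z-q)\big)\,m(\dee q)
 \geqslant m(U')\,h(Z).
\]
Thus $h\ll m$ near $p_0+q_0$.

Finally, fix three pairwise independent elements of $G$. If $k\in G$ is large, at
most one of them is parallel to $k$, and at most one of them satisfies
$|p_0\cdot k|\leqslant|p_0|^2/2$. Choosing a remaining one with the appropriate sign,
we have both $(p_0,k)\in\cO$ and $(p_0,k-p_0)\in\cO$. So $m$ and $h$ are equivalent
near $k$.

\textit{Step 3: The density.} Write $m=\phi\,h+m_s$, where $\phi$ is even and $m_s$
is singular with respect to $h$. By Step~2, outside a ball we have $m_s=0$ and
$\phi>0$ almost everywhere. The absolutely continuous part of \eqref{eq.planar} is
\begin{equation}\label{eq.ac}
 \sum_{\rm cyc}(\lambda_1-\lambda_2)\,\phi(k_1)\phi(k_2)=0
 \quad\text{for $h\otimes h$-almost every triad.}
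\end{equation}
For any $k_1\in G\setminus\{0\}$, the large $k_2$ for which $(k_2,k_3)$ is regular
form a set of positive measure. Hence \eqref{eq.ac} forces $\phi(k_1)>0$ for almost
every $k_1$, and we may take $\phi>0$ everywhere. Then \eqref{eq.ac} says that the
three points $(\lambda_j,1/\phi(k_j))$ are aligned.

For every integer $2\times2$ matrix with nonzero determinant, the preimage of a null
set under the corresponding map of $G^2$ is null. So for $h\otimes h$-almost every
regular pair $(p,q)$, the alignment holds on \emph{all} triads of the lattice
$\Z p+\Z q$. Let $\ell$ be the affine function on $\R$ such that
\[
 \ell(|k|^2)=1/\phi(k)
\]
for $k=p$ and $k=q$. The set of nonzero lattice points satisfying this equality is
symmetric and is closed under sums of regular pairs. By Lemma~\ref{lem.group} it
contains every nonzero point of the lattice.

In particular $\ell=\ell_p$, where $\ell_p$ denotes the affine function determined by
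the values of $\phi$ at $p$ and $2p$. In the same way $\ell=\ell_q$. For any nonzero
$p,p'$, the set of $q$ for which both $(p,q)$ and $(p',q)$ are regular has positive
measure. Hence $\ell_p=\ell_{p'}$ for almost all $p,p'$. We conclude that
$1/\phi(k)=\alpha+\beta|k|^2$ almost everywhere.

\textit{Step 4: The singular part.} If $G$ is discrete, then $m_s=0$ and the proof is
complete. Otherwise $G$ has arbitrarily small and arbitrarily large nonzero elements.
So $\alpha,\beta\geqslant0$, and $\alpha+\beta|k|^2>0$ for $k\neq0$. On the triads
with $k_2$ and $k_3$ large, the singular part of \eqref{eq.planar} is
\[
 \big[(\lambda_1-\lambda_2)\phi(k_2)+(\lambda_3-\lambda_1)\phi(k_3)\big]\,
 m_s(\dee k_1)\,h(\dee k_2)=0 .
\]
The bracket equals
$\phi(k_2)\phi(k_3)(\lambda_3-\lambda_2)(\alpha+\beta\lambda_1)$. For each $k_1$ it
is nonzero on a set of large $k_2$ of positive measure. Hence $m_s=0$.
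\end{proof}

\section{The polarization argument}\label{sec.round}

\begin{proof}[Proof of Proposition~\ref{prop.round}]
By Proposition~\ref{prop.pair}(iii) and \eqref{eq.entries}, almost every pair
satisfies
\begin{equation}\label{eq.axis}
 a_p>0\quad\Longrightarrow\quad p\times q\text{ is an eigenvector of }\re C(q).
\end{equation}
This includes the case $a_q=0$, where $C(q)$ is the projection onto
$\R(p\times q)$. Introduce the set of interacting pairs
\[
 \cR=\{(p,q)\in\cP:\ a_pr_q>0\}\cup\{(p,q)\in\cO:\ a_pa_q>0\}.
\]
It has two properties.
\begin{enumerate}
\item[(R1)] If $(p,q)\in\cP$, $a_p>0$ and $|p|<|q|$, then $(p,q)$ or $(-p,q)$ belongs
to $\cR$.
\item[(R2)] If $m(Z)=0$, then for almost every $(p,q)\in\cR$ none of the points
$q+jp$, $j\geqslant0$, belongs to $Z$.
\end{enumerate}
Property (R1) holds because $a_q=0$ implies $r_q=1$. Property (R2) follows from
Proposition~\ref{prop.pair}(i) and (ii).

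\textit{Case 1: $\cR$ is a null set.} We claim that for almost every pair, $a_p=a_q$
and $p\times q$ is an eigenvector of both $\re C(p)$ and $\re C(q)$. This is clear if
$a_p=a_q=0$. Suppose instead that $a_p>0$, say. Then $r_q=0$, so $a_q>0$, and so
$r_p=0$. By (R1) we have $|p|=|q|$, and by Proposition~\ref{prop.pair}(iii) we have
$c_p=c_q\in\R$. The claim now follows from \eqref{eq.trace} and \eqref{eq.axis}.
Denote the common value of $a_p$ and $a_q$ by $a_{pq}$.

Since $m$ is not carried by a plane, almost every $p$ belongs to a basis $(p,q,s)$
whose three pairs satisfy the claim. Suppose that $p$ is not round. The vectors
$p\times q$ and $p\times s$ are independent, so they give the two eigendirections of
$\re C(p)$. Hence $a_{pq}+a_{ps}=1$, and neither term equals $\frac12$. It follows
that $q$ and $s$ are not round either, so that
\[
 a_{pq}+a_{ps}=a_{pq}+a_{qs}=a_{ps}+a_{qs}=1 .
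\]
This gives $a_{pq}=\frac12$, a contradiction.

\textit{Case 2: $\cR$ has positive measure.} We first show that $m$ is not carried by
finitely many planes. Suppose that it is carried by the union of a finite family
$\mathcal F$ of planes. By (R2), for almost every $(p,q)\in\cR$ two of the points
$q+jp$ lie in the same member of $\mathcal F$, so that $\spn(p,q)\in\mathcal F$. By
(R1) and Fubini's theorem, almost every $k$ therefore has the following property: for
almost every $s\notin\R k$,
\begin{equation}\label{eq.family}
 a(s,\spn(s,k))>0\ \text{ and }\ |s|<|k|\quad\Longrightarrow\quad
 \spn(s,k)\in\mathcal F .
\end{equation}
By (R2), we can choose $(p,q)\in\cR$ such that all the points $q_j=q+jp$,
$j\geqslant0$, have this property. Since $m$ is not carried by $\spn(p,q)$, we can
then choose $s\notin\spn(p,q)$ such that \eqref{eq.family} holds for every $k=q_j$.
The planes $\spn(s,q_j)$ are pairwise distinct, $a(s,\cdot)$ vanishes on at most one
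of them, and $|q_j|\to\infty$. So infinitely many of them belong to $\mathcal F$,
which is absurd.

Now suppose that the points which are not round have positive measure. For such a
point $q$, there are exactly two planes containing $q$ whose normal is an
eigenvector of $\re C(q)$. By \eqref{eq.axis}, almost every point $q$ which is not
round has the following property: for almost every $k$ outside its two planes,
$C(k)$ is the projection onto $\R(k\times q)$. Fix such a point $q$.

The points $k$ just described are not round, and they have positive measure by the
first part of the argument. Choose one of them, $q'$, which has the same property as
$q$. It is linearly independent of $q$. For almost every $k$ outside the four planes
attached to $q$ and $q'$, the vectors $k\times q$ and $k\times q'$ are parallel, so
$k\in\spn(q,q')$. Thus $m$ is carried by five planes, a contradiction.
\end{proof}

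\section{Finite energy and time-dependent solutions}\label{sec.finite}

\subsection{Proof of Theorem~\ref{thm.finite}}

A field which is almost surely a steady solution is clearly an equilibrium.
Conversely, let $u$ be an equilibrium with $m$ finite. We use the following fact. A
finite measure $\pi$ on $\cP$, or on $\cO$, such that $\pi(Z)\leqslant\pi(TZ)$ for
all Borel $Z$, must vanish. Indeed, if $Z$ is compact, then infinitely many of the
sets $T^jZ$ are pairwise disjoint.

\textit{Step 1: The normal components.} By this fact and
Proposition~\ref{prop.pair}(i), almost every pair satisfies $a_pr_q=a_qr_p=0$.

Next consider $\pi=|c_p|^2J$ on $\cO$. The map $T$ changes neither $p$ nor the plane
of the pair, so $\pi(Z)\leqslant\pi(TZ)$ by Proposition~\ref{prop.pair}(ii). By
Proposition~\ref{prop.pair}(iii) and \eqref{eq.trace},
\[
 \pi\leqslant|c_q|^2|q|^2a_q\,a_p\ m\otimes m\leqslant m\otimes m .
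\]
Hence $\pi=0$. So almost every pair in
$\cO_+=\{(p,q)\in\cO:\ a_pa_q>0\}$ satisfies $c_p=c_q=0$ and $r_p=r_q=0$.

\textit{Step 2: The set $\cO_+$ is null.} For a pair as in Step~1, $C(p)$ and $C(q)$
are the projections onto the directions $p^\perp$ and $q^\perp$ of its plane.
Therefore
\[
 \spn(p,q)=\Pi(p)=\Pi(q),\qquad\text{where }\ \Pi(k)=\R k+\operatorname{Ran}\re C(k).
\]
There are at most countably many planes $\Pi$ with $m(\{k:\Pi(k)=\Pi\})>0$. By
Fubini's theorem, almost every pair in $\cO_+$ spans one of them. If $\cO_+$ were not
null, a single plane $\Pi$ would contain a subset of $\cO_+$ of positive measure. The
finite measure $a\,m|_\Pi$ would then solve \eqref{eq.planar} without being carried
by a line or a circle. This contradicts Proposition~\ref{prop.planar}.

\textit{Step 3: Conclusion.} By Step~2 and symmetry, almost every pair with
$a_pa_q>0$ has $|p|=|q|$. It also has $c_p=c_q$. Together with Step~1, this shows that
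every term of \eqref{eq.gamma} vanishes $\mu_3$-almost everywhere. By
\eqref{eq.fourier}, $B(Sg,Sg,f)=0$ for all $f,g\in\cV$. Letting $N\to\infty$ in
\eqref{eq.wick}, we get
\[
 \EE\big[B(u,u,f)\,e^{i\br{u,g}}\big]=0\quad\text{for all }f,g\in\cV .
\]
The variables $\br{u,g}$ generate the $\sigma$-algebra of $u$ up to null sets. Hence
$B(u,u,f)=0$ almost surely.

This extends to every divergence-free Schwartz field $f$. Indeed,
$\EE|B(u,u,f)|\leqslant\EE|u(0)|^2\,\|\nabla f\|_{L^1}$, and the smooth frequency
truncations of $\nabla f$ converge in $L^1$ because $\nabla f$ has mean zero. Almost
surely $\int|u|^2(1+|x|)^{-d-1}\dee x<\infty$, so by separability the identity holds
for all such $f$ simultaneously. Thus $u$ is almost surely a steady weak solution.

For $d=3$, it remains to select the cases of finite mass in Theorem~\ref{thm.main}.
A nonzero measure which is invariant under a nonzero translation has infinite mass.
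This excludes (ii). In (iii)(b) it forces $m$ to be carried by $L$. In (iii)(c) with
$\psi\neq0$ it forces $\theta'=0$, and $\sa$ must be carried by a circle by
Proposition~\ref{prop.planar}. What remains is the stated list. \qed

\subsection{Proof of Corollary~\ref{cor.weak}}

Let $\Phi_t(f)=\EE[e^{i\br{u(t),f}}]$. By \eqref{eq.weak}, the chain rule and Fubini's
theorem, $t\mapsto\Phi_t(f)$ is absolutely continuous and satisfies \eqref{eq.hopf}
for almost every $t$. The derivative of an absolutely continuous function vanishes
almost everywhere on its zero set. Hence there is a null set of times $\mathcal N_f$,
outside of which \eqref{eq.hopf} holds and
\[
 \im\Phi_t(f)=0\quad\Longrightarrow\quad\partial_t\im\Phi_t(f)=0 .
\]
Let $\mathcal N$ be the union of the sets $\mathcal N_f$ over a countable dense subset
of $\cV$, for the topology of $C_c^\infty(\R^d\setminus\{0\})$ on the Fourier side.

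Suppose that $t\notin\mathcal N$ and that $u(t)$ satisfies Assumption~\ref{ass}, with
covariance $S$. Then $\Phi_t(f)$ is real and positive, and
\begin{equation}\label{eq.visc}
 \EE\big[\br{u(t),\Delta f}\,e^{i\br{u(t),f}}\big]=i\br{Sf,\Delta f}\,\Phi_t(f).
\end{equation}
By \eqref{eq.wick} and \eqref{eq.visc}, the imaginary part of \eqref{eq.hopf} reads
$B(Sf,Sf,f)=0$. By continuity this holds for all $f\in\cV$. So $u(t)$ is an
equilibrium, and Theorem~\ref{thm.finite} gives the first assertion.

If $u(t)$ satisfies Assumption~\ref{ass} for every $t$, the nonlinear term therefore
drops out of \eqref{eq.weak}. We iterate the resulting identity and use Bernstein's
inequality $\|\Delta^jf\|_{L^1}\leqslant K_f^j\|f\|_{L^1}$ to see that the remainder
tends to zero in mean square. This gives
$\br{u(t),f}=\br{u(0),e^{\nu t\Delta}f}$ almost surely, for every $f\in\cV$. Neither
field has spectral mass at the origin, so $u(t)=e^{\nu t\Delta}u(0)$. \qed

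\subsection{Proof of Corollary~\ref{cor.forced}}

By \eqref{eq.wick} and \eqref{eq.visc}, the stationary forced equation divided by
$\EE[e^{i\br{u,f}}]$ is
\[
 -i\,B(Sf,Sf,f)-\nu\br{Sf,\Delta f}-\tfrac12\br{Qf,f}=0,\qquad f\in\cV .
\]
Its imaginary part is \eqref{eq.cubic}, and its real part is $Q=2\nu|k|^2C\,m$. The
last assertion follows from Theorem~\ref{thm.main}. \qed

\end{document}
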